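# Unknotting numbers and the loop expansion of the Kontsevich integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Ohyama, Taniyama and Yamada, finite type invariants of bounded degree never show that an unknotting number exceeds 1. Each term of the loop expansion of the Kontsevich integral packages infinitely many such invariants. The matching equivalence relations, generated by null claspers, also retain the S-equivalence class. We determine exactly what these relations know about the unknotting number. For any knot $K$ and any $n$, a positive integer is the unknotting number of a knot null $Y_n$-equivalent to $K$ if and only if it is at least the algebraic unknotting number of $K$. Thus no finite number of loops improves on the bound given by the Seifert form.

## 1. Introduction

Good lower bounds for the unknotting number $u(K)$ are rare, so one would like to know which families of computable invariants are able to supply them. For finite type invariants the answer is negative.

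**Theorem 1.1** [OTY, Oh]. *Given a knot $K$ and an integer $n$, some knot of unknotting number 1 agrees with $K$ on every finite type invariant of degree at most $n$.*

Stoimenow showed that any larger unknotting number can be prescribed as well [St]. Bosman, Davis, Martin and Vance recently extended Theorem 1.1 to links [BDMV]. Meilhan, Ogita and Yasuhara extended it to $C_k$-unknotting numbers, to links up to link-homotopy or concordance, and to ribbon 2-knots [MOY].

For the Seifert form the answer is positive. Let $u_a(K)$ be the *algebraic unknotting number*, the least number of crossing changes that turn $K$ into a knot with trivial Alexander polynomial. Clearly $u\ge u_a$.

**Theorem 1.2** [Mu, Fo, Sa]. *The number $u_a(K)$ depends only on the S-equivalence class of $K$.*

This bound subsumes those given by the signatures, the Nakanishi index and the Lickorish obstruction [BF].

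The *loop expansion* of the Kontsevich integral lies beyond both results. It sorts the connected diagrams by their first Betti number. The one-loop term is equivalent to the Alexander polynomial. The later terms are rational [GK], and they contain Rozansky's expansion of the colored Jones polynomial [Ro]. They involve finite type invariants of unbounded degree, so Theorem 1.1 does not apply to them, and they are not determined by the Seifert form.

The aim of this paper is to find the exact amount of information on the unknotting number carried by these invariants together with the Seifert form.

### 1.1. Unknotting numbers in a null equivalence class

Garoufalidis and Rozansky found the moves that play for the loop expansion the role of $C_k$-moves [GR]. A clasper in the complement of a knot is *null* if each leaf has linking number zero with the knot. *Null $Y_n$-equivalence*, written $\sim_n$, is generated by surgeries along connected null claspers with at least $n$ nodes. The relation $\sim_1$ is S-equivalence [NS], [GR, Lemma 1.3], and the relations become finer as $n$ grows.

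**Theorem A.** *Let $K$ be a knot in $S^3$, and let $n,m\ge1$. There is a knot $J$ in $S^3$ with $J\sim_nK$ and $u(J)=m$ if and only if $m\ge u_a(K)$.*

So the best lower bound on $u$ that is constant on $\sim_n$-classes is the same for every $n$, apart from detecting that a knot is nontrivial. The statement is integral, and therefore also covers torsion-valued invariants.

### 1.2. The loop expansion and branched covers

**Corollary A.** *Let $K$ be a knot and let $\ell\ge1$. There is a knot $J$ with $u(J)=\max\{1,u_a(K)\}$ such that:*

1. *$J$ and $K$ are S-equivalent;*
2. *the logarithms of their Kontsevich integrals agree on all diagrams with at most $\ell$ loops;*
3. *for every $q$, their $q$-fold cyclic branched covers are $Y_\ell$-equivalent.*

In particular, every knot with trivial Alexander polynomial shares its first $\ell$ loops with a knot of unknotting number 1. No criterion built from the Seifert form, the two-loop polynomial and the Casson–Walker invariants of cyclic branched covers can give a bound greater than $\max\{1,u_a\}$.

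**Remark 1.3.** The knot $J$ depends on $\ell$, and we claim nothing about the untruncated Kontsevich integral. We also do not treat $C_k$-unknotting numbers for $k\ge2$.

### 1.3. Moving one crossing change

Theorem A is deduced from a statement about a single crossing change.

**Theorem B.** *Suppose that a crossing change turns $K$ into a knot with trivial Alexander polynomial. Then, for every $n$, some crossing change of the same sign turns $K$ into a knot that is null $Y_n$-equivalent to the unknot.*

As in [OTY, BDMV, MOY], we argue by induction on the degree and absorb the error at each step into the crossing change. In those papers an edge of a clasper may cross the knot at no cost. Here such crossings must be recorded, and the errors are the graphs with beads of [GR]. Direct absorption handles a graph with a factor $(t-1)^2$ on one edge.

The new ingredient, Lemma 2.6, produces two factors $t-1$ at the two ends of an arbitrarily long path. It uses a surgery of lower degree, whose effect is a Magnus coefficient of a curve surrounding the crossing. Section 3 shows that these graphs suffice, and Section 4 proves the theorems. Lemma 2.6 is proved in Appendix A.

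## 2. Preliminaries: the calculus of null claspers

### 2.1. Null claspers

A *pair* is an oriented knot $K$ in an oriented integral homology sphere $M$. The relation $\sim_n$ is defined on pairs. We write $O$ for the unknot in $S^3$. A subset of $M\setminus K$ is *null* if all its loops have linking number zero with $K$.

Our claspers are the connected graph claspers of [Ha, GGP]. They have no boxes, they have at least one node, and their leaves are arbitrary framed knots. The *degree* is the number of nodes, so a $C_k$-tree has degree $k-1$. A *forest* is a disjoint union of tree claspers.

By Habiro's move 2, an edge can be exchanged for two leaves forming a small zero-framed Hopf link. Hence every null clasper is equivalent to a null tree of the same degree. A regular neighborhood of a null tree is a null handlebody. Surgery replaces it by another handlebody, and preserves homology and the linking numbers of curves outside it.

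If $H$ is a null handlebody, every clasper in $H$, or in a manifold obtained from $H$ by clasper surgery, is null. This gives the following principle.

> $(*)$ A $Y_n$-equivalence relative to the boundary between two surgeries on $H$ induces a null $Y_n$-equivalence between the resulting pairs.

A crossing change is supported in a *crossing ball*, which is a thin neighborhood of an arc with both ends on the knot.

**Lemma 2.1.** *If two pairs are null $Y_n$-equivalent, the second is obtained from the first by surgery along a null forest of degree $\ge n$. The forest can be chosen disjoint from any given disjoint crossing balls.*

*Proof.* Surgery along a tree of degree $\ge n$ is undone by a forest of degree $\ge n$ inside the surgered handlebody [Ha]. By general position, each new forest can be pushed off the earlier handlebodies and off the crossing balls. ∎

### 2.2. Calculus of null claspers

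A leaf is *trivial* (resp. *special*) if it bounds a disk, with interior disjoint from the clasper and the knot, for which it has framing $0$ (resp. $\pm1$). Surgery along a clasper with a trivial leaf does not change the pair.

**Lemma 2.2.** *Let $T$ be a null tree of degree $d$. The following hold up to $\sim_{d+1}$.*

1. *(Sliding) An edge can be band-summed with any null framed knot. In particular it can cross edges and leaves, and receive a full twist.*
2. *(Cutting) If a leaf is a band sum of two null framed knots, then $T$ can be replaced by two trees, having these knots in place of that leaf.*
3. *(Twist) $T$ cancels against a parallel copy with a half-twist on one edge.*
4. *(Special leaves) If $d\ge2$ and $T$ has a special leaf, then $T$ can be deleted. If $d=1$ and the leaves are $s,a,b$ with $s$ special, then $s$ can be replaced by a parallel copy of $a$, up to a half-twist.*

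*Let $T'$ be a null tree of degree $d'$, disjoint from $T$.*

5. *(Crossing) A crossing change between $T$ and $T'$ has no effect up to $\sim_{d+d'}$. Up to $\sim_{d+d'+1}$ it has no effect unless it is between two leaves. In that case it is compensated by one tree of degree $d+d'$, whose leaves are parallel copies of the remaining leaves of $T$ and $T'$.*

*Proof.* These are standard for $Y$-equivalence. See [MM2, Appendix A] for (1)–(3), [Me, Theorem 3.2] and the slide relation of [MM1, §2] for (4), and [Me, §2.3] for (5). Each holds relative to the boundary in a regular neighborhood of the trees, arcs, curves and disks involved. That neighborhood is a null handlebody, so $(*)$ applies. ∎

**Lemma 2.3.** *Let $F,F'$ be disjoint null forests for $O$, of degrees $\ge d$ and $\ge d'$. Then $O_{F\cup F'}\sim_{d+d'}O_F\,\#\,O_{F'}$.*

*Proof.* The complement of $O$ is $S^1\times\mathbb R^2$. Move $F$ into $S^1\times\{\text{left half-plane}\}$ and $F'$ into $S^1\times\{\text{right half-plane}\}$. This requires only isotopies and crossing changes between $F$ and $F'$. Apply Lemma 2.2(5). ∎

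Let $\mathcal G_n$ be the set of $\sim_{n+1}$-classes of pairs that are $\sim_n O$. By Lemmas 2.1, 2.2(3) and 2.3, it is an abelian group under connected sum, generated by the classes of null trees of degree $n$. Let $\mathcal L_n$ be the subgroup of *local* classes, generated by claspers that lie in a ball disjoint from the unknot.

### 2.3. Graphs with beads

We follow [GR]. Let $\Gamma$ be a connected vertex-oriented trivalent graph with $n$ vertices, called *nodes*, and let $\alpha\in H^1(\Gamma;\mathbb Z)$. Embed the oriented thickening of $\Gamma$ in the complement of $O$ so that $\alpha$ is given by linking number. This is a clasper without leaves.

Any two such embeddings differ by isotopy, crossing changes of edges and full twists. By Lemma 2.2(1) they define the same class $\phi(\Gamma,\alpha)\in\mathcal G_n$. We write $\alpha$ multiplicatively and extend $\phi(\Gamma,\cdot)$ linearly to the group ring $\mathbb Z[H^1(\Gamma;\mathbb Z)]$.

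For an oriented edge $e$, let $t_e$ be its dual class, pictured as a *bead* $t$ on $e$. The product of the $t_e$ over the edges leaving any set of nodes is $1$. In particular $t_e=1$ if $e$ is separating.

The map $\phi$ satisfies the AS relation, and the IHX relation at an edge with no bead. It vanishes if $\Gamma$ has a loop edge on which $\alpha$ is zero. These are the integral clasper relations of [GGP], [Me, §2] and [NSS, §2]. They transfer by $(*)$ once the graph has been cut into a tree.

Let $\mathcal I^h\subset\mathcal G_n$ be generated by all $\phi(\Gamma,a)$ with $a$ in the $h$th power of the augmentation ideal. This ideal is generated by the elements $t_e-1$. For odd $n$ there are no graphs, and $\mathcal I^h=0$.

The next statement is an integral, group-level version of [GR, Theorem 2].

**Lemma 2.4.** *For every $n\ge1$, we have $\mathcal G_n=\mathcal I^1+\mathcal L_n$.*

*Proof.* Let $T$ be a null tree of degree $n$ for $O$. Its leaves are null-homotopic in the complement of $O$. After crossing changes and changes of framing, they bound disjoint disks there. So the leaves are band sums of pieces of three kinds:

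- components of a zero-framed trivial link;
- components of small zero-framed Hopf links;
- small $\pm1$-framed unknots.

The pieces bound disks that miss the knot, and that are disjoint except for the clasps of the Hopf links.

Cut the leaves along the bands, and slide the edges off the disks. This writes the class of $T$ as a sum of classes of trees whose leaves are pieces. A tree can be dropped if it has a leaf of the first kind, or only one component of some Hopf link, since it then has a trivial leaf. If all its leaves form Hopf links, its class is $\pm\phi(\Gamma,\alpha)$. This lies in $\mathcal I^1+\mathcal L_n$, because $\phi(\Gamma,1)$ is local.

There remain the trees with a special leaf. For $n\ge2$ they vanish by Lemma 2.2(4). For $n=1$, a tree with three special leaves is local. If the other two leaves form a Hopf link $a\cup b$, replace the special leaf by a parallel copy $a'$ of $a$. Then cut $b$ into a meridian of $a$ and a meridian of $a'$. After sliding edges, both resulting trees have a trivial leaf. ∎

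A *hairy diagram* $D$ is a vertex-oriented graph obtained from some $\Gamma$ by attaching $h$ legs, called *hairs*, to its edges. The attaching points are called *feet*. Replace each hair by $t_e-1$, where $e$ is the edge carrying it, oriented so that the hair is on its left. This defines
$$\langle D\rangle\in\mathcal I^h/\mathcal I^{h+1},$$
and these classes generate the quotient.

AS holds at feet, because $t^{-1}-1\equiv-(t-1)$ modulo $(t-1)^2$. IHX holds at an edge from a foot to a node. There it says that a hair slides through the node, and it is the linearization of $t_{e_1}t_{e_2}t_{e_3}=1$.

### 2.4. The technical lemma

**Definition 2.5.** A class $\xi\in\mathcal G_n$ is *realizable* if the following holds for both choices of sign. Whenever a crossing change turns a knot $K\subset S^3$ into a knot $K_0\sim_nO$, some crossing change of the same sign turns $K$ into a knot $K_1\sim_nO$ with $[K_1]=[K_0]\pm\xi$.

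The realizable classes form a subgroup $\mathcal R_n$, since the modifications can be made one after another.

Fix $r\ge1$. A *frame* is a connected vertex-oriented unitrivalent graph $G$ with $d\ge1$ nodes and legs $0,1,\dots,r$, carrying beads $t^k$ on edges other than leg $0$. Erase leg $0$ and its node. The two other edges at that node merge into one edge, the *rail*.

Let $A$ be the ring $\mathbb Z\langle m_1,\dots,m_r,t^{\pm1}\rangle$ modulo the monomials in which some $m_i$ is repeated. Orient the rail, and consider a monomial that contains every $m_i$. Insert it on the rail, at the former position of leg $0$, reading from left to right:

- for each $t^{\pm1}$, place that bead;
- for each $m_i$, attach the end of leg $i$, on the side where leg $0$ was.

The result is a trivalent graph with beads, with $n=d+r-1$ nodes. Applying $\phi$, and sending all other monomials to zero, gives a linear map $L_G\colon A\to\mathcal G_n$. Put
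$$\mathbf m=(1+m_1)\cdots(1+m_r),\qquad \mathbf f=t\cdot\mathbf m t\mathbf m^{-1}\cdot t^{-1}\cdot\mathbf m t^{-1}\mathbf m^{-1}.$$

**Lemma 2.6.** *Suppose that $d\ge r$, or that $(d,r)=(1,2)$. For an orientation of the rail that does not depend on the beads, the class $L_G(\mathbf f)$ is realizable.*

The proof is in Appendix A.

## 3. Reducing hairy diagrams

Throughout this section $n\ge2$ is even. The first lemma is the familiar vanishing of diagrams with one leg. We recall the argument because we need it over $\mathbb Z$.

**Lemma 3.1.** *We have $\mathcal I^1=\mathcal I^2$.*

*Proof.* Let $D$ have one hair. Detach from its foot one of the two other edges there, say $e$. This leaves a diagram $D'$ with two legs, namely the hair and $e$. If $D'$ is disconnected, the hair was on a separating edge and $\langle D\rangle=0$.

Otherwise, consider the diagrams obtained by attaching the free end of $e$ to $D'$ next to a trivalent vertex. The three attachments around each vertex sum to zero by IHX. The two attachments on each internal edge cancel by AS. Hence the attachments to the two legs sum to zero.

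Attaching $e$ to the hair gives $D$. Attaching $e$ to itself gives a diagram with a loop edge that carries no hair, and its class is zero. So $\langle D\rangle=0$. ∎

Consider an embedded path in a hairy diagram that joins two feet and passes through $p\ge0$ nodes and no other foot. Delete the path and its two hairs. What remains is a graph $G$ with $d=n-p$ nodes, the other hairs, and $p+2$ new legs. We number these legs $0,\dots,p+1$ along the path. Call the path *good* if $G$ is connected and either $d>p$ or $d=p=1$.

**Lemma 3.2.** *For $h\ge2$, the group $\mathcal I^h/\mathcal I^{h+1}$ is generated by diagrams that contain a good path.*

*Proof.* We use induction on the least number $p$ of nodes on a path between two feet of $D$. Choose such a path, with no other foot on it, and with vertices $v_0,\dots,v_{p+1}$.

If $p=0$, the two hairs lie on one edge. Either this edge is separating and $\langle D\rangle=0$, or the path is good.

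Let $p\ge1$. Call a class *negligible* if it is a combination of diagrams with a smaller value of $p$. Apply IHX to an edge $v_iv_{i+1}$ of the path. One of the two new terms exchanges legs $i$ and $i+1$, and the other has a shorter path. This includes the first and last edges, where IHX slides a hair through a node. So, up to sign and negligible classes, we may permute the $p+2$ legs of $G$ at will.

Suppose that $G$ is disconnected. Choose a component with the least number $s$ of these legs. Since $p+2\ge3$, the other components have at least two of them in total. We may therefore attach the chosen component at $v_1,\dots,v_s$, with $s\le p$. This component and $v_1,\dots,v_s$ are then joined to the rest of the diagram only by the edges $v_0v_1$ and $v_sv_{s+1}$. The beads on these two edges represent the same class up to inversion. So the first hair can be moved to $v_sv_{s+1}$, and $D$ is negligible.

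Suppose that $G$ is connected, with first Betti number $b$. Then $d=p+2b$, so the path is good if $b>0$. If $b=0$, then two of the $p+2$ legs are attached to the same node of $G$, ignoring the other hairs. Move these legs to positions $0$ and $p+1$. The two feet are now joined by a path through one node. Hence $D$ is negligible unless $p=1$. In that case $d=1$ and the path is good. ∎

## 4. Proofs of the main results

### 4.1. One crossing change: proof of Theorem B

**Proposition 4.1.** *For every $n$, we have $\mathcal I^1\subset\mathcal R_n$.*

*Proof.* We may assume that $n$ is even.

*Step 1: $\mathcal I^h\subset\mathcal R_n$ for $h>3n/2$.* A trivalent graph with $n$ nodes has $3n/2$ edges. So $\mathcal I^h$ is contained in the subgroup generated by the classes $\phi(\Gamma,(t_e-1)^2\alpha)$, with $\alpha$ a monomial. Such a class is zero if $e$ is separating.

Otherwise, cut $e$ to obtain a frame $G$ with $r=1$ and $d=n$, whose beads represent $\alpha$. The part of $\mathbf f$ containing $m_1$ is
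$$2\,tm_1t^{-1}-t^2m_1t^{-2}-m_1 .$$
Beads $t^k$ and $t^{-k}$ on the two sides of a node can be pushed onto its third edge, which here is $e$. So $L_G(\mathbf f)=\pm\phi(\Gamma,(t_e-1)^2\alpha)$, and Lemma 2.6 applies.

*Step 2: $\mathcal I^h\subset\mathcal R_n+\mathcal I^{h+1}$ for $h\ge2$.* By Lemma 3.2, it suffices to treat a diagram $D$ with a good path. Let $G$ be the complement of the path, and put $r=p+1$. By sliding hairs through a node, we may assume that leg $0$ of $G$ carries no hair.

Expand each of the $h-2$ hairs of $G$ as $t-1$. This turns $G$ into a signed sum of frames that satisfy the hypothesis of Lemma 2.6. Let $L$ be the corresponding signed sum of the maps $L_G$. Then $L(\mathbf f)\in\mathcal R_n$.

Put $x=t-1$ and $Y=\mathbf mt\mathbf m^{-1}$, and let $\mathfrak x$ be the two-sided ideal generated by $x$. The map $L$ sends $\mathfrak x^q$ into $\mathcal I^{h-2+q}$. With $[a,b]=ab-ba$, we have
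$$\mathbf f-1=(tY-Yt)\,t^{-1}Y^{-1}\equiv[x,\mathbf mx\mathbf m^{-1}]\pmod{\mathfrak x^3}.$$
The part of the right-hand side that contains every $m_i$ is
$$\big[x,[m_1,[m_2,\dots,[m_r,x]\dots]]\big].\tag{4.1}$$

Hence $L(\mathbf f)$ lies in $\mathcal I^h$. Modulo $\mathcal I^{h+1}$, it is obtained by inserting (4.1) on the rail, with each $x$ read as a hair. By IHX, inserting $ab-ba$ amounts to joining $a$ and $b$ at a new vertex and attaching that vertex to the rail.

So (4.1) gives a path attached to $G$ by leg $0$. It begins at a hair, meets legs $1,\dots,r-1$ in order, and ends at a hair on leg $r$. This is $\pm\langle D\rangle$.

Descending induction on $h$ now gives $\mathcal I^2\subset\mathcal R_n$. We conclude by Lemma 3.1. ∎

*Proof of Theorem B.* A knot with trivial Alexander polynomial is $\sim_1O$ by [GR, Lemma 1.3]. This is the case $n=1$.

Suppose that a crossing change turns $K$ into $K_0\sim_nO$. By Lemma 2.4, we have $[K_0]=\xi+\eta$ with $\xi\in\mathcal I^1$ and $\eta\in\mathcal L_n$. By Proposition 4.1, a crossing change of the same sign turns $K$ into a knot $K_1\subset S^3$ with $[K_1]=\eta$.

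The class $\eta$ is represented by an unknot lying in a ball of some homology sphere $\Sigma$. Forgetting the knots, we see that $\Sigma$ is $Y_{n+1}$-equivalent to $S^3$. The claspers realizing this can be kept away from the ball, and they are then null. Hence $\eta=0$ and $K_1\sim_{n+1}O$. ∎

### 4.2. Unknotting numbers: proof of Theorem A

If $J\sim_nK$, then $J$ and $K$ are S-equivalent. Theorem 1.2 gives $u(J)\ge u_a(J)=u_a(K)$.

For the converse, put $m_0=\max\{1,u_a(K)\}$. Choose $m_0$ crossing changes that turn $K$ into a knot with trivial Alexander polynomial, using a nugatory one if $u_a(K)=0$. Apply Theorem B to the last of them. We obtain $m_0$ crossing changes that turn $K$ into a knot $K_1\sim_nO$, and we may perform them in disjoint crossing balls.

By Lemma 2.1, there is a null forest $F$ of degree $\ge n$, disjoint from these balls, with $(S^3,K_1)_F=O$. Crossing changes do not alter linking numbers with curves outside their balls, so $F$ is also null for $K$. Since $S^3_F=S^3$, surgery along $F$ turns $K$ into a knot $J_0\subset S^3$ with $J_0\sim_nK$. The same crossing changes unknot $J_0$. Hence $u(J_0)\le m_0$.

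To reach larger values we use the invariant $\tau$ of [OS]. It is additive, and it changes by at most 1 under a crossing change. If $\tau(C)>0$, then the positive untwisted Whitehead double of $C$ has $\tau=1$ [He].

The sum of two such doubles of the right-handed trefoil has trivial Alexander polynomial and $\tau=2$. By Theorem B, it is one crossing change away from a knot $C\sim_nO$, and $\tau(C)\ge1$. Let $W$ be the positive untwisted Whitehead double of $C$. Then $u(W)=\tau(W)=1$. A null forest that unknots $C$ is also a null forest that unknots $W$, so $W\sim_nO$.

Let $J_k$ be the connected sum of $J_0$ and $k$ copies of $W$. Then $J_k\sim_nK$ and $u(J_{k+1})\le u(J_k)+1$. Moreover $u(J_k)\ge\tau(J_0)+k$ is unbounded. So $u(J_k)$ takes every value $m\ge m_0$. ∎

### 4.3. The loop expansion: proof of Corollary A

Apply Theorem A with $n=2\ell-1$ and $m=m_0$. Statement (1) is immediate. Statement (3) holds because a null tree lifts to $q$ disjoint trees in the $q$-fold cyclic branched cover.

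By [GR, Corollary 1.5], the $j$-loop part of the logarithm of the Kontsevich integral has null-type $2j-2$. This means that it vanishes on alternating sums over more than $2j-2$ disjoint null claspers. By move 2, a null tree of degree $k\ge n$ splits into $k$ null trees of degree 1, and surgery along any proper subfamily is trivial. For $j\le\ell$ we have $k>2j-2$, so the $j$-loop part is unchanged. This proves (2). ∎

## Appendix A. Proof of Lemma 2.6

### A.1. Surgery along a word

Let $P$ be a disk with holes, one of which is called the *root*. Join the root to the other holes by disjoint arcs. These arcs give a basis, with one *letter* per hole, of the fundamental group $\Phi$ of the surface obtained by filling the root.

Dragging the root along a word $w\in\Phi$ gives a pure braid. With zero framings, its exterior $H_w$ has the same boundary as $H=P\times[0,1]$. If $H$ is embedded as a null handlebody, *surgery along $w$* means replacing $H$ by $H_w$.

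We write $(a,b)=aba^{-1}b^{-1}$, and $\gamma_k\Phi$ for the lower central series. We use three facts.

- **(W1)** Surgery along $vw$ consists of the surgeries along $v$ and $w$ in two layers of $H$. Surgery along $w$ is supported in the subsurface that carries the root and the letters of $w$.
- **(W2)** Suppose that a hole of this subsurface can be filled by a disk in the complement of the knot, extending the subsurface. If that hole is the root, or if killing its letter kills $w$, then the surgery does not change the pair.
- **(W3)** If $w\in\gamma_{k+1}\Phi$ with $k\ge1$, the surgery is realized by a forest of degree $\ge k$ in $H$. If $w$ is an iterated commutator of $k+1$ distinct letters, it is realized up to $Y_{k+1}$-equivalence by a single tree. This tree has the shape of the commutator, up to a sign depending only on $k$. Its leaves are parallel to the root and to the holes of these letters.

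Fact (W1) is clear, and (W2) holds because filling a hole deletes a strand of the braid. Fact (W3) is the usual correspondence between commutators of pure braids and tree claspers. It follows by induction from [Ha, Proposition 4.4], since a $C_{k+1}$-tree for a braid is a tree of degree $k$ in its exterior.

### A.2. The modification

Let $K$ and $K_0\sim_nO$ differ by a crossing change in the interior of a ball $B$, and let $B'$ be a slightly larger concentric ball. By Lemma 2.1 and its proof, we can write $K_0=O_F$, where $F$ is a null forest of degree $\ge n$ disjoint from a neighborhood of $B'$. Everything below is built in that neighborhood, where $K_0$ and $O$ agree.

Let $E_0\subset B$ be the disk separating the two strands of $K$, and put $f=\partial E_0$. Let $E_1,\dots,E_r\subset B'$ be parallel disks separating the two strands of $K_0$, and put $g_i=\partial E_i\subset\partial B'$. We frame these curves by their disks. On the four-punctured sphere $\partial B$, the curves $f$ and $E_i\cap\partial B$ have slopes $1$ and $-1$, so they meet in four points.

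Thus $f$ crosses the stack $E_1,\dots,E_r$ four times, alternately forwards and backwards. Between two crossings it goes once around the strand of $K_0$ on that side of the stack. Its total linking number with each strand is zero, because it encloses both ends of one strand.

Define the *level* of a crossing to be the winding number around $K_0$ accumulated along $f$. The four increments of the level have the form $a,b,-a,-b$, with $a,b=\pm1$. After choosing the base point of $f$, the origin of levels and the order of the stack, the directions and levels of the four crossings are
$$(+,1),\quad(-,2),\quad(+,1),\quad(-,0).\tag{A.1}$$

Now cut $b$ edges of the frame $G$ to obtain a tree, so that $d=r-1+2b$. Root this tree at leg $r$, and push all beads onto the legs other than leg $0$. Let $P$ have one hole for each leg of the tree. Embed $P$ so that:

- the hole of leg $0$ is $f$, and the hole of leg $i$ is $g_i$; in particular the root is $g_r$;
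- the two halves of each cut edge give a small zero-framed Hopf link outside $B'$, whose components we call $c_1,\dots,c_{2b}$;
- the rest of $P$, which consists of a disk and bands, avoids $B$ and the interiors of the $E_i$.

We wind the bands around the knot so as to realize the beads of $G$. For leg $i$, this refers to the loop that follows the band to $f$, runs along $f$ to the crossing of level $0$, passes through $E_i$ to $g_i$, and returns along the band of $g_i$. All the holes are null, so $H$ is null.

Let $w$ be the iterated commutator with the shape of the rooted tree. Its letters are $f$ and the $d$ letters $g_1,\dots,g_{r-1},c_1,\dots,c_{2b}$, which we call *plain*. Using AS if necessary, we write the innermost commutator containing $f$ as $(f,V)$. We orient the rail from the root towards $V$.

By (W2) applied to $E_0$, surgery along $w$ does not change $(S^3,K)$. It takes place away from the crossing. So it turns $K_0$ into a knot $K_1\subset S^3$ that differs from $K$ by a crossing change of the same sign. By (W3) and Lemma 2.3,
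$$K_1\sim_{n+1}K_0\,\#\,O_w .$$
The same holds for $w^{-1}$. It remains to show that $O_w$ and $O_{w^{-1}}$ represent the two classes $\pm L_G(\mathbf f)$ of $\mathcal G_n$.

### A.3. Splitting the curve $f$

Join each of the $4r$ points of $f\cap(E_1\cup\dots\cup E_r)$ to the boundary of its disk by an arc in that disk, choosing the arcs disjoint. Push fingers of $f$ along these arcs and across the curves $g_i$. The result is a curve $f_0$ disjoint from all the $E_i$ with $i\ge1$.

The trace of this motion is an annulus, punctured once by some $g_i$ at each fingertip. Glue this punctured annulus into the hole $f$. We obtain a planar surface $P'\supset P$, in which the hole $f$ is replaced by $f_0$ and by holes $z_1,\dots,z_{4r}$, numbered along $f$. Each $z_j$ is a zero-framed meridian of some $g_i$, and we say that it has *type $i$*. All the holes of $P'$ are null.

Choose the arcs leading to the $z_j$ so that they run along the $f_0$ side of the annulus. Then, in the free group $\Phi'$ of $P'$,
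$$f=z_1z_2\cdots z_{4r}\,f_0 .$$
Moreover, the subsurface carrying all the letters except those of type $i$ misses the interior of $E_i$.

Let $N$ be the group of words in $\gamma_{d+1}\Phi'$ that become trivial whenever one plain letter is killed. It contains $w$. Let $\pi_i$ be the endomorphism of $\Phi'$ that kills the letters of type $i$. It preserves $N$.

**Claim.** *For $v,v'\in N$ and $1\le i\le r$, we have $O_{v\,\pi_i(v')}\sim_{n+1}O_v$.*

*Proof.* By (W2) applied to $E_i$, surgery along $\pi_i(v')$ alone is trivial. If $d\ge r$, then $2d\ge n+1$, and the claim follows from (W1), (W3) and Lemma 2.3.

Now let $(d,r)=(1,2)$, so that $n=2$ and $g_1$ is the only plain letter. Modulo $\gamma_3\Phi'$, an element of $N$ is a product of commutators $(z,g_1)^{\pm1}$, where $z$ is $f_0$ or some $z_j$. So the surgeries along $v$ and $\pi_i(v')$ are given by forests $F_1$ and $F_2$, in two layers, whose trees of degree 1 have leaves parallel to $z,g_1,g_2$. We take $F_2$ in the subsurface without letters of type $i$.

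The copy of $E_i$ in the layer of $F_2$ meets only the handles of type $i$ of the other layer. Pass these handles across the handle $g_i$ of the layer of $F_2$. After this, $F_2$ can be deleted by (W2), which leaves $O_v$.

By Lemma 2.2(5), only one kind of crossing change matters up to $\sim_3$. It is between a leaf of type $i$ in $F_1$ and a leaf $g_i$ in $F_2$, both on trees of degree 1. It creates a tree of degree 2 with leaves parallel to $g_1$, $g_2$, $g_{3-i}$ and a hole $z$ that is not of type $i$. The leaf $g_i$ of this tree bounds a disk that misses its other leaves. So the tree can be discarded by Lemmas 2.3 and 2.2(1). ∎

Put $w_0=w$ and $w_i=w_{i-1}\,\pi_i(w_{i-1})^{-1}$. By the claim,
$$O_w\sim_{n+1}O_{w_r}.$$
The $\pi_i$ are commuting idempotents, so each of them kills $w_r$.

### A.4. The leading term

Consider the Magnus expansion, which sends each letter to $1$ plus a variable. Write $Z_j$ for the variable of $z_j$.

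Every nonconstant monomial in the expansion of $w_r$ contains all $d$ plain letters, and a letter of each of the $r$ types. Since $d+r=n+1$, we have $w_r\in\gamma_{n+1}\Phi'$. Its class $\lambda$ in the free Lie ring is the *multilinear part* of its expansion. By this we mean the monomials made of each plain letter once and one letter of each type.

To compute $\lambda$, work modulo the monomials that contain $f_0$, a repeated plain letter, or two letters of the same type. The product of two nonconstant monomials coming from elements of $N$ is then zero. So "expansion minus 1" is additive on $N$. The image of $\pi_i$ has no multilinear part, and therefore $\lambda$ is the multilinear part of $w$.

The word $V$ expands to $1+\rho$, where $\rho$ is the corresponding Lie monomial. So $(f,V)$ expands to $1+(\mathrm{Ad}_f-1)\rho$. Each further commutator in $w$ becomes a Lie bracket, and $w$ expands to
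$$1+\omega\big((\mathrm{Ad}_f-1)\rho\big).$$
Here $\omega(\cdot)$ is the Lie monomial of $w$ with an empty slot in place of $(f,V)$. In our quotient $\mathrm{Ad}_{z_j}=1+\mathrm{ad}_{Z_j}$. Hence
$$\lambda=\sum\omega\big(\mathrm{ad}_{Z_{j_1}}\cdots\mathrm{ad}_{Z_{j_r}}\,\rho\big),\tag{A.2}$$
where the sum is over all $j_1<\dots<j_r$ of pairwise different types.

By (W3) and Lemma 2.3, $O_{w_r}$ represents the sum in $\mathcal G_n$ of the trees given by the terms of (A.2). Each is the tree cut from $G$, with leg $0$ replaced by $r$ successive legs along the rail. These legs end at the leaves $z_{j_1},\dots,z_{j_r}$.

Let $i(j)$ be the type of $z_j$, and let $(\epsilon_j,k_j)$ be the direction and level of its crossing. In each tree, the leaves $z_j$ and $g_{i(j)}$ form a zero-framed Hopf link, whose disks meet no other leaf. Slide the edges off these disks and apply move 2 to all the Hopf links. This restores the cut edges of $G$, and attaches leg $i(j)$ to the rail.

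The new edge carries an extra bead $t^{k_j}$. This is the same as placing $t^{k_j}$ before it and $t^{-k_j}$ after it on the rail. The linking number of $z_j$ with $g_{i(j)}$ is $\epsilon_j$, up to a sign depending only on $i(j)$. Reversing this linking number adds a half-twist to the edge, and so changes the sign of the class.

Therefore, up to one overall sign, $O_w$ represents
$$L_G\Big(\prod_{j=1}^{4r}\big(1+\epsilon_j\,t^{k_j}m_{i(j)}t^{-k_j}\big)\Big).$$
By (A.1), the product equals
$$(t\mathbf mt^{-1})\,(t^2\mathbf m^{-1}t^{-2})\,(t\mathbf mt^{-1})\,\mathbf m^{-1}=\mathbf f .$$
The same computation for $w^{-1}$ replaces $\lambda$ by $-\lambda$. This proves Lemma 2.6. ∎
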